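\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newcommand\bsx{{\boldsymbol x}}
\newcommand\fd{\operatorname{fd}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand{\HH}[2]{\operatorname{H}_{#1}(#2)}
\newcommand{\tensor}[3][R]{{#3}^{\otimes_{#1}^{#2}}}
\newcommand\tor[4]{\operatorname{Tor}^{#2}_{#1}(#3,#4)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{remark}
\newtheorem*{Notes}{Notes}
\newtheorem{chunk}[theorem]{}

\begin{document}

\title[Flatness over smooth bases]{A short proof of the flatness criterion\\
over smooth bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X\to Y$ be a morphism essentially of finite type, with $Y$ essentially
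smooth over a field. By a theorem of Avramov and Iyengar, a coherent sheaf on
$X$ is flat over $Y$ as soon as its $d$th fibered power has no torsion over $Y$
for some $d\ge\dim Y$. A short proof of this theorem is given. It consists of
an application of Nakayama's Lemma along the small diagonal of $Y^d$, followed
by the K\"unneth formula. It uses no rigidity theorem, no theory of depth, and
no information about the intermediate powers of the sheaf.
\end{abstract}

\maketitle

\section*{Introduction}

Over a smooth curve, a family is flat exactly when it has no torsion. Over a
base of higher dimension a torsion-free family need not be flat, but one may
hope to expose the defect by taking fiber products of the family with itself.

The model for such a test is a theorem of Auslander \cite{Au}, completed by
Lichtenbaum \cite{Li}: over a regular local ring of dimension $n>0$, a finite
module with torsion-free $n$th tensor power is free. Vasconcelos \cite{Va}
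conjectured the corresponding test for the flatness of algebras essentially of
finite type, and verified it in dimension two. For smooth bases the problem was
solved by Avramov and Iyengar \cite{AI}, in the following form.

\begin{Theorem}
Let $K\to R\to A$ be homomorphisms of commutative rings, where $K$ is a field,
$R$ is essentially smooth over $K$, and $A$ is essentially of finite type
over~$R$.

A finite $A$-module $M$ is flat over $R$ whenever there is an integer
$d\ge\dim R$ for which the $R$-module $\tensor dM$ is torsion-free.
\end{Theorem}

Over the complex numbers this had been obtained through analytic geometry, by
Galligo and Kwieci\'nski \cite{GK} for equidimensional algebras and by Adamus,
Bierstone, and Milman \cite{ABM} for modules.

The proof in \cite{AI}, the only earlier one we know that covers all fields,
builds $\tensor dM$ one factor at a time, as Auslander did. It has four parts.
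First, rigidity of Tor is extended to the modules in question. Second, a
rigidity theorem of Huneke and Wiegand \cite{HW} for Koszul homology is combined
with a study of depth for non-finite modules, to show that two modules with
torsion-free tensor product are Tor-independent. Third, torsion-freeness is
shown to pass from $\tensor dM$ to all lower powers. Fourth, codepths are added
up, and a formula of Chouinard \cite{Cho} yields flatness.

We give a proof that treats the $d$ factors together. In
Section~\ref{sec:acyclicity} we show, by Nakayama's Lemma, that local equations
of the small diagonal form a regular sequence on $\tensor[K]dM$. This produces
a free resolution of $\tensor dM$, from which the theorem is read off in
Section~\ref{sec:flatness}. All the higher Tor modules involved are seen to
vanish at once, so rigidity is not needed, and the lower powers of $M$ never
appear. Two ingredients of \cite{AI} are kept: reduction to a diagonal, and the
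K\"unneth formula. Only textbook results are quoted. The origins of the ideas
are recorded in notes placed after the theorem of each section.

\section{Acyclicity}
\label{sec:acyclicity}

All rings are commutative. For a prime ideal $\fp$, the residue field at $\fp$
is denoted $k(\fp)$. We write $\tensor dM$ for the tensor product over $R$ of
$d$ copies of a module, algebra, or complex $M$.

An element is \emph{regular} on a module $N$ if it acts injectively on $N$. A
sequence $x_1,\dots,x_c$ is \emph{regular} on $N$ if each $x_i$ is regular on
$N/(x_1,\dots,x_{i-1})N$. We allow $N=(x_1,\dots,x_c)N$, so this property
survives localization and direct sums. A module is \emph{torsion-free} if every
non-zero-divisor of the ring is regular on it.

Algebras \emph{essentially of finite type} are the localizations of finitely
generated algebras. Such an algebra $R$ over a field $K$ is \emph{essentially
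smooth} if $K'\otimes_KR$ is regular for all fields $K'\supseteq K$. In that
case $R$ is regular and $\dim R$ is finite.

\begin{theorem}
\label{thm:acyclic}
Let $K$, $R$, $A$, and $M$ be as in the Main Theorem, with $R$ a domain. Let
$F$ be a free resolution of $M$ over $R$, and $d$ any positive integer.

If $\tensor dM$ is torsion-free over $R$, then $\tensor dF$ is a free resolution
of $\tensor dM$.
\end{theorem}

\begin{Notes}
The homology of $\tensor dF$ is computed below by reduction to the diagonal, a
method of Serre \cite{Se} that is applied to two factors in \cite{Au,AI}. For
several finite modules over a regular local ring containing a field it was used
by Chardin \cite[\S1]{Cha}, to prove rigidity of multiple Tor; see also
\cite[\S2]{BCH}.

Lemma~\ref{lem:regular} is a variant of a criterion of Eisenbud, Herrmann, and
Vogel \cite{EHV}, by which regularity of a sequence can be tested at the
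associated primes of the quotient; see also \cite[Cor.\,1]{PSS}. For a single
element, Nakayama's Lemma is used in a similar way in \cite{PSS}. The lemma
takes over the work done in \cite{AI} by the related result \cite[6.3]{HW} and
by rigidity of Tor.
\end{Notes}

\begin{lemma}
\label{lem:regular}
Let $S$ be a noetherian local ring, $\bsx=x_1,\dots,x_c$ a sequence in its
maximal ideal, $U\subseteq S$ a multiplicatively closed set, and $N$ a finite
$S$-module.

If $\bsx$ is regular on $U^{-1}N$ and every element of $U$ is regular on
$N/\bsx N$, then $\bsx$ is regular on $N$.
\end{lemma}

\begin{proof}
We use induction on $c$, the case $c=0$ being vacuous. Put
$N'=N/(x_1,\dots,x_{c-1})N$, and let $T$ be the kernel of $N'\to U^{-1}N'$.

Each $t\in T$ is killed by an element of $U$, so it maps to zero in
$N'/x_cN'=N/\bsx N$. Write $t=x_ct'$ with $t'\in N'$. Since $x_c$ is regular on
$U^{-1}N'$, the element $t'$ lies in $T$. Thus $T=x_cT$, and Nakayama's Lemma
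gives $T=0$.

So $N'$ embeds in $U^{-1}N'$. It follows that $x_c$ is regular on $N'$, and so
is every element of $U$. The induction hypothesis now shows that
$x_1,\dots,x_{c-1}$ is regular on~$N$.
\end{proof}

\begin{chunk}
\label{ch:standard}
\textbf{Regularity.} Three standard facts will be used.
\begin{enumerate}[\quad\rm(1)]
\item If $P\to P'$ is a flat homomorphism of noetherian rings, and $P$ and all
the fibers $k(\fp)\otimes_PP'$ are regular, then $P'$ is regular; see
\cite[23.7]{Ma}.
\item The kernel of a surjection $P\to P'$ of regular local rings is generated
by a sequence that is regular on $P$; see \cite[14.2 and 14.3]{Ma}.
\item If a sequence $\bsx$ in a ring $P$ is regular on $P$ and on a $P$-module
$N$, then $\tor iP{P/\bsx P}N=0$ for $i\ge1$. Indeed, a free resolution of $N$
reduces modulo $x_1$ to a free resolution of $N/x_1N$ over $P/x_1P$, and one
iterates.
\end{enumerate}
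\end{chunk}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:acyclic}}]
Form the tensor powers over $K$:
\[
Q=\tensor[K]dR\,,\qquad B=\tensor[K]dA\,,\qquad
L=\tensor[K]dM\,,\qquad G=\tensor[K]dF\,.
\]
The rings $Q$ and $B$ are essentially of finite type over $K$, hence noetherian,
and $L$ is a finite $B$-module. By the K\"unneth formula over $K$, the complex
$G$ is a free resolution of $L$ over $Q$. For every $K$-algebra $P$ the map
$P\to P\otimes_KR$ is flat, with regular fibers $k(\fp)\otimes_KR$, so repeated
use of \ref{ch:standard}(1) shows that $Q$ is regular.

Let $I$ be the kernel of the multiplication map $Q\to R$. Reduction modulo $I$
identifies the $d$ actions of $R$, so
\[
L/IL\cong\tensor dM\qquad\text{and}\qquad G/IG\cong\tensor dF\,.
\]
Our task is therefore to prove $\tor iQ{Q/I}L=0$ for $i\ge1$.

The ideal $I$ is prime, and its complement $U=Q\smallsetminus I$ has two
properties:
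\begin{enumerate}[\quad\rm(a)]
\item Every element of $U$ is regular on $L/IL$.
\item The module $U^{-1}L$ is free over $U^{-1}Q$.
\end{enumerate}
Property (a) restates the hypothesis on $\tensor dM$. For (b), let $E$ be the
field of fractions of $R$. The tensors $r_1\otimes\cdots\otimes r_d$ with all
$r_i\ne0$ lie in $U$. Inverting them turns $Q$ into $\tensor[K]dE$ and $L$ into
$\tensor[K]d{(E\otimes_RM)}$. This module is free over $\tensor[K]dE$, because
$E\otimes_RM$ is free over $E$, and it stays free when the rest of $U$ is
inverted.

Each $\tor iQ{Q/I}L$ is a $B$-module annihilated by $IB$, so its vanishing can
be checked at the primes $\fn$ of $B$ that contain $IB$. Fix such an $\fn$, and
let $\fq\supseteq I$ be its contraction to $Q$. By \ref{ch:standard}(2), the
ideal $I_\fq$ is generated by a sequence $\bsx$ that is regular on $Q_\fq$. Its
image in $B_\fn$ lies in the maximal ideal.

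As $U^{-1}Q$ is a localization of $Q_\fq$, the sequence $\bsx$ is regular on
$U^{-1}Q$. By (b) it is regular on $U^{-1}L$, and hence on $U^{-1}L_\fn$. By
(a), every element of $U$ is regular on $(L/IL)_\fn=L_\fn/\bsx L_\fn$.
Lemma~\ref{lem:regular}, applied to the images of $\bsx$ and $U$ in $B_\fn$,
shows that $\bsx$ is regular on $L_\fn$. Now \ref{ch:standard}(3) gives
\[
\tor iQ{Q/I}L_\fn\cong\tor i{Q_\fq}{Q_\fq/\bsx Q_\fq}{L_\fn}=0
\quad\text{for}\quad i\ge1\,.\qedhere
\]
\end{proof}

\section{Flatness}
\label{sec:flatness}

We write $\fd_RM$ for the flat dimension of $M$ over $R$. Recall that a regular
ring $R$ is a finite product of regular domains, and that every $R$-module has
flat dimension at most $\dim R$; see \cite[14.3, Exercise~9.11, and 19.2]{Ma}.

In particular, the Main Theorem is trivial when $\dim R=0$. In all other cases
it follows from the next result, whose conclusion is impossible for
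$d\ge\dim R$.

\begin{theorem}
\label{thm:flat}
Let $K$, $R$, $A$, and $M$ be as in the Main Theorem, and let $d$ be any
positive integer.

If $\tensor dM$ is torsion-free over $R$ and $M$ is not flat over $R$, then
\[
d\cdot\fd_RM<\dim R\,.
\]
\end{theorem}

\begin{Notes}
The count of degrees below is Auslander's \cite{Au}, and is made for two factors
in \cite[4.2]{AI}. The embedding of a torsion-free module in a flat one is used
in dimension two in \cite[5.1]{AI}, following \cite{Va}. That residue fields
detect a finite flat dimension is well known, see \cite{Cho}; the short argument
is included.
\end{Notes}

\begin{proof}
A decomposition of $R$ into a product of domains induces decompositions of $A$,
$M$, and $\tensor dM$. Passing to a factor over which the flat dimension of $M$
is attained preserves the hypotheses and does not increase $\dim R$. So we may
assume that $R$ is a domain, with field of fractions $E$.

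Put $j=\fd_RM$; thus $1\le j<\infty$. The functor $\tor jR-M$ is non-zero and
commutes with direct limits, so it is non-zero on some finite module. That
module has a finite filtration with quotients of the form $R/\fp$, so
$\tor jR{R/\fp}M\ne0$ for some prime $\fp$. Put $k=k(\fp)$. Since
$\tor{j+1}R-M=0$, the inclusion $R/\fp\subseteq k$ yields $\tor jRkM\ne0$.

Let $F$ be a free resolution of $M$ over $R$. Theorem~\ref{thm:acyclic} and the
K\"unneth formula over $k$ give isomorphisms of graded vector spaces
\[
\tor *Rk{\tensor dM}
\cong\HH *{k\otimes_R\tensor dF}
\cong\HH *{\tensor[k]d{(k\otimes_RF)}}
\cong\tensor[k]d{\tor *RkM}\,.
\]
Hence $\tor{dj}Rk{\tensor dM}\ne0$. As $\tensor dM$ is torsion-free, there is an
exact sequence
\[
0\longrightarrow\tensor dM\longrightarrow E\otimes_R\tensor dM
\longrightarrow C\longrightarrow0\,.
\]
Its middle term is flat over $R$ and $dj\ge1$, so
\[
\tor{dj+1}RkC\cong\tor{dj}Rk{\tensor dM}\ne0\,.
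\]
We conclude that $dj+1\le\fd_RC\le\dim R$.
\end{proof}

The geometric form of the criterion follows as in \cite{AI}.

\begin{remark}
Let $X\to Y$ be essentially of finite type, with $Y$ essentially smooth over a
field, let $\mathcal F$ be a coherent sheaf on $X$, and let $d\ge\dim Y$ be a
positive integer. Let $\pi_1,\dots,\pi_d$ be the projections of the $d$-fold
fiber product $X\times_Y\cdots\times_YX$. If every associated point of
$\bigotimes_i\pi_i^*\mathcal F$ lies over a generic point of $Y$, then
$\mathcal F$ is flat over~$Y$.

To see this one may take $Y=\Spec R$ and $X=\Spec A$, with $\mathcal F$ given by
a finite $A$-module $M$. The associated primes of $\tensor dM$ over $\tensor dA$
then contract to minimal primes of $R$, and these consist of zero-divisors. Thus
$\tensor dM$ is torsion-free over $R$, and the Main Theorem applies.
\end{remark}

\end{document}
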